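\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf M5-Brane Amplitudes in a Constant Three-Form Flux}

\vspace{.4in}
{\bf Abstract}
\end{center}
\begin{quotation}
A flat probe M5-brane can carry a constant three-form flux without losing any of
its sixteen supersymmetries. The known formula for its tree-level scattering
amplitudes applies only when this flux vanishes. We extend it to the whole
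ten-parameter family of vacua, exactly in the flux, and we prove that the result
gives the amplitudes of the world-volume action for any number of particles.
Amplitudes with an odd number of particles no longer vanish. For an even number of
particles the flux changes one of the three Pfaffians in the known formula. The
proof shows that locality and symmetry determine the entire tree-level S matrix
from a cubic coupling, which is a self-dual three-form, and one quartic coupling.
\end{quotation}

\section{Introduction}

The world-volume theory of the M5-brane was constructed in the mid-1990s
\cite{BLNPST,APPS,HoweSW}. Soon afterwards Sorokin and Townsend showed that a flat
brane remains half BPS when its three-form field strength takes any constant value
allowed by the nonlinear self-duality condition \cite{ST}. The flat M5-brane
therefore has a ten-parameter family of maximally supersymmetric vacua, which
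describe M2-branes dissolved in it.

The corresponding vacua of a D-brane are well understood, because open strings can
be quantized in a constant $B$ field. This leads to noncommutative gauge theory
\cite{SeiW}. No comparable calculation is available for open membranes, and our
knowledge of the M5-brane case has been obtained less directly. It includes an
effective metric \cite{GW}, a three-form analog of the noncommutativity parameter
\cite{Berman,BvdS}, a decoupling limit at critical field \cite{OM1,OM2}, and a
Nambu--Poisson model for large flux \cite{HIMS}.

All-multiplicity scattering amplitudes are known at one point of this family.
Heydeman, Schwarz, and Wen proposed a formula for the tree superamplitudes at zero
flux \cite{HSW}, building on the scattering equations of Cachazo, He, and Yuan
(CHY) \cite{CHY1,CHY2}. It was later recast in terms of polarized scattering
equations \cite{GM} and a symplectic Grassmannian \cite{CGHMSW,SW}. Albonico, Geyer,
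and Mason proved that it factorizes correctly and studied it under large BCFW
shifts \cite{AGM}, and it has been used to construct D3-brane loop amplitudes
\cite{WZ}. Schwarz's review \cite{Schwarz}, which is our starting point, asks to
what extent these amplitudes can be determined by symmetry. All of this work
assumes that the flux is zero, and we know of no formula for the other vacua.

This paper gives such a formula, equation (\ref{main}), and proves it. It holds for
every constant flux and every number of particles, even or odd. At zero flux it
reduces to the formula of \cite{HSW,Schwarz}, which is thereby derived from the
action as a special case. The three-form of \cite{Berman} turns out to be precisely
the cubic coupling.

\section{M5-branes with flux}

Let $T$ be the tension, and let $G_0^{\mu\nu}$ be the inverse of the induced metric,
with mostly minus signature. A generic constant flux can be Lorentz transformed to
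\be\label{flux}
H_{345}=\tan\varphi,\qquad H_{012}=\pm\sin\varphi,\qquad 0<\varphi<\pi/2,
\ee
where the sign is fixed by the chirality. The remaining fluxes, which are null or
zero, are limits of these. Gibbons and West showed that all fluctuations propagate
in a single effective metric $G$, with $\det G=\det G_0$, and that $TG^{\mu\nu}$ is
the total stress tensor \cite{GW}. For the flux (\ref{flux}),
\be\label{G}
G^{\mu\nu}=\sec\varphi\; G_0^{\mu\nu}\ \ \hbox{along } 012,\qquad
G^{\mu\nu}=\cos\varphi\; G_0^{\mu\nu}\ \ \hbox{along } 345 .
\ee
The five scalars have kinetic term
$\frac12 TG^{\mu\nu}\partial_\mu X\cdot\partial_\nu X$. In any bosonic
configuration they satisfy
\be\label{eom}
\nabla_\mu(G^{\mu\nu}\partial_\nu X)=0,
\ee
where $\nabla$ is the connection of the induced metric. We will also need the tensor
\cite{Berman,BvdS}
\be\label{Theta}
\Theta^{\mu\nu\rho}=G_0^{\mu\mu'}G^{\nu\nu'}G^{\rho\rho'}H_{\mu'\nu'\rho'} .
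\ee
It is totally antisymmetric and linearly self-dual with respect to $G$. In a
$G$-orthonormal frame its $012$ and $345$ components both have magnitude
$\sin\varphi/\sqrt{\cos\varphi}$. From now on scalar products and spinors refer to $G$.

Expanding the Lagrangian about (\ref{flux}) produces complicated vertices of every
order. Fortunately, apart from (\ref{G}) and (\ref{eom}), we need only three standard
properties of the theory in static gauge with $\kappa$ symmetry fixed
\cite{BLNPST,APPS,ST,GW}.
\begin{enumerate}
\item[(i)] The vertices are polynomials in $\partial X$, the field strength $dB$,
the fermions $\theta$, and $\partial\theta$. The propagators of these quantities are
polynomials divided by $p^2$.\footnote{If the auxiliary scalar of \cite{BLNPST} is
set equal to the time coordinate, the interactions contain only the spatial
components of $dB$, and these have propagators of the stated form.} The
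$n$-particle tree amplitude has degree $n$ in the momenta.
\item[(ii)] Sixteen supersymmetries are unbroken, and the fluctuations form a
$(2,0)$ tensor multiplet.
\item[(iii)] The other sixteen supersymmetries shift $\theta$ by an arbitrary
constant, up to local field-dependent terms.
\end{enumerate}

The plan is to work out the consequences of these properties first. Section 3 finds
the three-particle amplitude, derives a soft theorem, and shows that there is no
freedom in the amplitudes beyond four particles. Section 4 constructs a formula that
meets all of these conditions and expresses its couplings in terms of $T$ and $H$.

\section{Symmetries of the superamplitudes}

\subsection{Kinematics and locality}

We use complex spinor-helicity coordinates $\la^A_{ia}$ \cite{CO} and Grassmann
coordinates $\eta^I_{ia}$, as in \cite{Schwarz}. Here $i=1,\ldots,n$ labels the
particles, $A=1,\ldots,4$ is a spinor index, $a=1,2$ is a little-group index, and
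$I=1,2$. The momenta and supercharges are
\be
p_i^{AB}=\la^A_{i1}\la^B_{i2}-\la^A_{i2}\la^B_{i1},\qquad
q_i^{AI}=\la^A_{i1}\eta^I_{i2}-\la^A_{i2}\eta^I_{i1},\qquad
Q^{AI}=\sum_i q_i^{AI}.
\ee
We set $p_{AB}=\frac12\varepsilon_{ABCD}p^{CD}$,
$p\cdot p'=\frac14p_{AB}p'^{AB}$, and $s_{ij}=2p_i\cdot p_j$. The index $I$ is
usually suppressed. For a linear form $\ell$ in the $\eta_{ia}$, we write
$\delta^2(\ell)$ for the product of its $I=1$ and $I=2$ copies. Thus
$\delta^8(Q)=\prod_A\delta^2(Q^A)$. The superfield is
$Z+\cdots+\delta^2(\eta_1)\delta^2(\eta_2)\bar Z$, where $Z$ is a canonically
normalized complex scalar, and $\int d^4\eta$ extracts the last component.

Let $A_n$ be the superamplitude without the momentum delta function. By (i) it is a
rational function of degree $2n$ in $\la$ on the variety $\cM_n=\{\sum_i p_i=0\}$.
Its only singularities are simple poles at which a partial sum $K$ of the momenta
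becomes null, and there
\be\label{fact}
A_n\sim-\frac1{K^2}\int d^4\eta\;A_L(\ldots,-K,-q)\,A_R(K,q,\ldots).
\ee
The signs of $K$ and $q$ are reversed by $(\la,\eta)\to(i\la,i\eta)$. The integral
is the supersymmetric sum over states, normalized by its $Z\bar Z$ term.

The linear forms in $\eta_{ia}$ make up a $2n$-dimensional symplectic space, with
pairing $(\eta_{ia},\eta_{jb})=\delta_{ij}\varepsilon_{ab}$. Since
$(q_i^A,q_j^B)=\delta_{ij}p_i^{AB}$, a point of $\cM_n$ is a set of four mutually
orthogonal vectors $Q^A$. More generally, consider the variety of $k\le n$ mutually
orthogonal vectors. Those that span $j$ dimensions form an irreducible set of
dimension $j(2n-j)-\frac12j(j-1)+jk$. So the variety is an irreducible complete
intersection, the dependent $k$-tuples have codimension at least two, and it is
smooth elsewhere. It is therefore normal: a rational function on it that has no
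pole in codimension one is a polynomial.

\subsection{Supersymmetry and R symmetry}\label{susy}

Eight supercharges act by multiplication by $Q^{AI}$. The other eight,
$\la^A\cdot\partial/\partial\eta^I$, act on linear forms as $\ell\mapsto-(Q^A,\ell)$.
The following is the mechanism behind the symplectic Grassmannian formulas of
\cite{CGHMSW,SW}.

{\em If $\ell^1,\ldots,\ell^n$ are orthogonal to each other and to all four $Q^A$,
then $\prod_k\delta^2(\ell^k)$ is invariant under the sixteen supersymmetries and
under ${\rm USp}(4)$.}

The product vanishes if the $\ell^k$ are dependent. Otherwise they span a Lagrangian
subspace, which must contain the $Q^A$. Up to scale, the product is then the only
function that is annihilated by multiplication by each $\ell^k$ and by each
derivation $(\ell^k,\,\cdot\,)$, for both values of $I$. These conditions include
supersymmetry. They are rotated into one another by USp$(4)$, which has no
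nontrivial one-dimensional representation. This proves the statement.

For $n=3$ and $n=4$ the $Q^A$ generically span a Lagrangian subspace themselves, so
there is just one invariant. In particular, a supersymmetric polynomial of degree
eight on $\cM_4$ is a constant times $\delta^8(Q)$, because the coefficient has
degree zero and is regular wherever the $Q^A$ are independent.

\subsection{The three-particle amplitude}

For $n=3$ write $Q^A=\sum_{k=1}^3u^A_k\ell^k$, with mutually orthogonal $\ell^k$.
Supersymmetry gives $A_3=F(u,\ell)\prod_k\delta^2(\ell^k)$. Now $A_3$ is a
polynomial of degree six in $u$ and also in $\ell$. So $F$ is regular for
independent $\ell^k$ and has degree zero in $\ell$. By normality it is a polynomial
in $u$ alone. It is invariant under SL$(3)$ acting on $k$, and hence it is a
quadratic form in the four $3\times3$ minors of $u$. These minors form a covector
$\zeta_A$ that annihilates all of the $\la^A_{ia}$. Therefore
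\be\label{A3}
A_3=\frac{g(\zeta,\zeta)}{(\zeta_1)^2}\prod_{A=2}^4\delta^2(Q^A),\qquad
g(\zeta,\zeta')=g^{AB}\zeta_A\zeta'_B,
\ee
for some constant symmetric matrix $g^{AB}$. Lorentz invariance would force $g=0$,
in agreement with \cite{CHR}, but it is broken by the flux.

The matrix $g$ is equivalent to a self-dual three-form, and it also defines a
symmetric bilinear form on momenta:
\be\label{kappa}
g^{\mu\nu\rho}p_\mu p'_\nu p''_\rho=g^{AB}p_{AC}\,p'^{CD}p''_{DB},\qquad
\kappa(p,p')=\tfrac12g^{AC}g^{BD}p_{AB}p'_{CD}.
\ee
Suppose that $\det g\ne0$, and choose a basis in which $g^{AB}=b\,\delta^{AB}$.
Momentum space splits into the three-planes $\Pi_\pm$ of self-dual and
anti-self-dual $4\times4$ matrices. On these planes
\be\label{planes}
\kappa=\pm2b^2\,G,\qquad
(g^{\mu\nu\rho}p_{1\mu}p_{2\nu}p_{3\rho})^2=\pm16b^2\det(p_i\cdot p_j).
\ee
If $p$ is a null vector in $\Pi_+$ or $\Pi_-$, then $g$ vanishes on the two-plane of
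covectors that annihilate its spinors. By (\ref{A3}), every three-particle amplitude
containing $p$ is zero. We call such a momentum {\em inert}. The spinors of the inert
momenta span the whole eight-dimensional space of $\la^A_a$.

\subsection{Broken symmetries and soft limits}\label{soft}

Cubic vertices can invalidate the usual Adler zero, even in the absence of a soft
pole \cite{KNST}. We will show that it survives for inert momenta.

{\em Suppose that $A_4\neq0$ and $n\ge5$. If $\la_n=\tau\la$, where $\la$ belongs to
an inert momentum $p$, and the other spinors are generic and analytic in $\tau^2$,
then}
\be\label{softthm}
A_n=O(\tau^2).
\ee

By (i), every vertex that emits a soft boson is $O(\tau^2)$. For a soft fermion with
wave function $\epsilon(x)$, redefine the other fields by the transformation (iii)
with local parameter $\epsilon(x)$. This does not change the amplitude, and it puts
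the emission vertices in the form $\int\partial_\mu\epsilon\,J^\mu$, which is
$O(\tau^3)$. So (\ref{softthm}) can fail only through diagrams in which the soft
particle meets an external line $i$ at a cubic vertex. These have a propagator
$1/(2\tau^2\,p\cdot p_i)$.

The leading coefficient of that vertex is a matrix acting on the states of particle
$i$. It is a polynomial in $\la_i$, of degree four for a soft boson and three for a
soft fermion. When $p\cdot p_i=0$ it is the leading term of an on-shell
three-particle amplitude, which vanishes because $p$ is inert. It is therefore
divisible by the irreducible polynomial $p\cdot p_i$. For each state of the soft
particle we obtain
\be\label{softO}
A_n=\tau^f\sum_{i<n}\cO(\la_i)\,A_{n-1}+O(\tau^2),
\ee
where $f=0$ for a boson and $f=1$ for a fermion. The one-particle operator $\cO$ is
little-group invariant, has Grassmann parity $f$, and is a polynomial of degree
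$2-f$ in $\la_i$. It does not depend on $n$, so we can determine it at $n=5$.

The leading term in the soft expansion of $A_5$ must be annihilated by the
supercharges of the four hard particles. Taking $f=0$ first, this requires
\be\label{HLS}
\sum_{i=1}^4\cO(\la_i)\,\delta^8(Q)\ \propto\ \delta^8(Q).
\ee
We solve this condition by an argument in the spirit of \cite{HLS}. One-particle
operators form the Clifford algebra of the eight generators $\eta$ and
$\partial/\partial\eta$. Let $\cO_{[k]}$ be the part of $\cO$ that consists of
antisymmetrized products of $k$ generators. When $K=p_1+p_2$ is not null, the
generators of particles 1 and 2 are linear combinations of the sixteen total
supercharges of this pair, and the same holds for particles 3 and 4. The supercharges
of the two pairs act on $\delta^8(Q)$ with opposite signs. It follows that the
annihilator of $\delta^8(Q)$ in the Clifford algebra of the first pair is a two-sided
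ideal, which is zero since this algebra is simple. So for $k\ge1$ equation
(\ref{HLS}) equates
\be
y=\cO_{[k]}(\la_1)+\cO_{[k]}(\la_2)\ \in\ \Lambda^k(\mathbb C^4\otimes\mathbb C^4),
\ee
written in terms of the total supercharges, to an expression that involves only
$\la_3$ and $\la_4$. Thus $y$ depends only on $K$.

The first factor $\mathbb C^4$ is spinor space, with symplectic form $K$, and the
second carries the R symmetry. The decompositions $K=p_1+p_2$ correspond to the
orthogonal splittings $\mathbb C^4=E_1\oplus E_2$. For every such splitting $y$ has
components only of types $(k,0)$ and $(0,k)$. Vary the splitting by an infinitesimal
symplectic transformation that maps $E_1$ and $E_2$ into each other. If $k\ge3$, the
$(k-1,1)$ part of the variation comes from $\cO_{[k]}(\la_1)$ alone, and it is
injective for an invertible map $E_1\to E_2$. Hence $\cO_{[k]}=0$. If $k=2$, the whole
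variation is of mixed type, so $y$ is invariant under the symplectic group. This
means that $\cO_{[2]}(\la_1)$ and $\cO_{[2]}(\la_2)$ are the same R-symmetry
generator. Then $\cO_{[2]}$ is constant, and it vanishes because its degree is
positive.

For $f=0$ only $\cO_{[0]}$ remains. It is linear in $p_i$, and the sum in
(\ref{softO}) vanishes by momentum conservation. The term with $f=1$ is now the
leading one, so it also satisfies (\ref{HLS}). Only $\cO_{[1]}$ remains, and this is
a supercharge, which annihilates $A_{n-1}$. This proves (\ref{softthm}).

\subsection{Absence of contact terms}\label{unique}

Two candidates for $A_n$ with the same residues differ by a polynomial. The next
statement removes this ambiguity.

{\em For $n\ge5$, a supersymmetric polynomial $\Delta$ of degree $2n$ on $\cM_n$ that
satisfies {\rm(\ref{softthm})} for each particle and for generic inert momenta is zero.}

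The idea of counting soft zeros along a rescaling shift comes from \cite{CKNST,LW}.
Rescaling all of the momenta requires $n\ge8$ in six dimensions. Supersymmetry
allows us to rescale only $n-3$ of them.

Since the inert spinors span, $\Delta$ and its first derivatives along $\cM_n$
vanish at smooth points with $\la_i=0$. Suppose that a given point lies on a line
$\la+z\mu$ contained in $\cM_n$, with $\mu_i=-a_i\la_i$ for $i\ge4$, where the $a_i$
are distinct and nonzero. The supercharges on this line are $Q^A+zM^A$. Momentum
conservation says that $(M^A,M^B)=0$ and that $Y^{AB}=(M^A,Q^B)$ is symmetric.
Suppose also that $\det Y\ne0$. Then the line lies in the smooth part of $\cM_n$, and
$Q^A$ and $M^A$ span a symplectic subspace. Denote by $\eta_\perp$ a basis of its
orthogonal complement. The multiplicative supercharges require a factor
$\delta^8(Q+zM)$, and the others require its coefficient to be independent of $M$. So
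\be
\Delta(z)=\delta^8(Q+zM)\,F(z,\eta_\perp).
\ee
The coefficient of $\delta^8(Q)$ shows that $F$ is a polynomial in $z$, and the
coefficient of $\delta^8(M)$ shows that its degree is at most $2n-8$. However, $F$ has
a double zero at each of the $n-3$ points $z=1/a_i$. Hence $F=0$.

It remains to find such a line through a generic point. Let
$K_j=\sum_{i\ge4}a_i^{\,j}p_i$, regarded as antisymmetric matrices, and let
$\hat Q=q_1+q_2+q_3$. For any symmetric $Y$ put
\be
M=-(Y+K_1)K_0^{-1}\hat Q+\psi-\sum_{i\ge4}a_iq_i .
\ee
Here the $\psi^A$ belong to the two-dimensional space of forms in the first three
particles that are orthogonal to $\hat Q$. Then $(M^A,Q^B)=Y^{AB}$. The matrix
$(\psi^A,\psi^B)$ can be any antisymmetric matrix of rank at most two, so
$(M^A,M^B)=0$ can be solved if
\be\label{quartic}
\Pf\left[K_2+(Y+K_1)K_0^{-1}(Y-K_1)\right]=0 .
\ee
The left side is a quartic in $Y$. Since $\det Y$ is irreducible, there is a
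solution with $\det Y\ne0$ unless this quartic is a multiple of $\det Y$. To exclude
that possibility it suffices to consider the case in which only $p_4$ and $p_5$
contribute to the $K_j$. In the basis $(\la_4,\la_5)$ the matrix in (\ref{quartic})
is then $[a,Y]+O(Y^2)$, with $a={\rm diag}(a_4,a_4,a_5,a_5)$. Its Pfaffian has a
nonzero quadratic term, which completes the proof.

\section{${\mathbf n}$-particle amplitudes with flux}

\subsection{The formula}

Assign a puncture $\s_i$ of the Riemann sphere to each particle, write
$\s_{ij}=\s_i-\s_j$, and define
\be
\cE=\sum_{i<j}s_{ij}\log\s_{ij},\qquad \cX=\sum_{i<j}x_{ij}\log\s_{ij},\qquad
x_{ij}=(p_i)_{1A}\,q_j^A+(p_j)_{1A}\,q_i^A .
\ee
We have $\sum_js_{ij}=0$ and $\sum_jx_{ij}=(p_i)_{1A}Q^A$. So $d\cE$ and $d\cX$ are
one-forms on the moduli space of the punctured sphere, the second one modulo the
$Q^A$ with $A\neq1$. The scattering equations $d\cE=0$ have $(n-3)!$ simple solutions
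for generic momenta \cite{CHY1}. They state that
\be
P(\s)=\sum_i p_i\prod_{j\ne i}(\s-\s_j),
\ee
a polynomial of degree $d=n-2$, is null for all $\s$. Note that $p_i=\nu_iP(\s_i)$,
where $\nu_i=1/\prod_{j\ne i}\s_{ij}$.

The couplings enter through a function $r[P]$ of this null curve. Introduce two
covectors and a symmetric $2\times2$ matrix,
\be
\xi_{1A}=\frac{P_{A2}}{P_{12}},\qquad \xi_{2A}=\frac{P_{1A}}{P_{12}},\qquad
h_{ab}=g(\xi_a,\xi_b).
\ee
Because $P$ is null, $\bar P\equiv P/P_{12}=\xi_1\wedge\xi_2$, and
$\det h=\kappa(\bar P,\bar P)$. Let $z_1,\ldots,z_d$ be the zeros of $P_{12}$. The
residues of $\xi_1$ and $\xi_2$ at $z_\al$ are parallel, since $\bar P$ has only simple
poles. We call them $w_\al v_\al$ and $v_\al$, respectively. Only the $A=3,4$
components of $v_\al$ are nonzero. For a constant $c$, define
\be
\gamma=c\,G-\kappa,\qquad
\langle h,h'\rangle=\tfrac12(h_{11}h'_{22}+h_{22}h'_{11})-h_{12}h'_{12}.
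\ee
Then $\gamma(\bar P,\bar P)+\langle h,h\rangle=0$, so $(\bar P,h)$ is a null vector in
nine dimensions. The following kernel is therefore regular at $\s=\s'$, and it has a
partial-fraction expansion:
\be\label{kernel}
\cK(\s,\s')=2\,\frac{\gamma(\bar P(\s),\bar P(\s'))+\langle h(\s),h(\s')\rangle}{\s-\s'}
=\sum_{\al,\beta=1}^d\ \sum_{k,l=1}^2
\frac{\cK_{\al k,\beta l}}{(\s-z_\al)^k(\s'-z_\beta)^l}.
\ee
The coefficients form an antisymmetric $2d\times2d$ matrix, whose rows we order as
$11,12,21,22,\ldots$. We define
\be\label{r}
r[P]=\frac{\Pf\,\cK}{\prod_\al g(v_\al,v_\al)} .
\ee

We can now state the main result. {\em For every constant flux and every $n\ge3$, the
tree superamplitude of the M5-brane is}
\be\label{main}
\boxed{\ A_n=\prod_{A=2}^4\delta^2(Q^A)\ \sum_{d\cE=0}\
\frac{\prod_{k=1}^{n-3}\delta^2(\partial_k\cX)}{\det(\partial_k\partial_l\cE)}\ r[P]\ }
\ee
{\em with the couplings}
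\be\label{couplings}
g^{\mu\nu\rho}=\sqrt{\frac2T}\;\Theta^{\mu\nu\rho},\qquad
c=\frac{G^{\mu\nu}(G_0)_{\mu\nu}}{12T},\qquad
\gamma^{\mu\nu}=\frac{G_0^{\mu\nu}}{2T}.
\ee
The sign of $g$ can be reversed by changing the sign of the superfield. The
derivatives in (\ref{main}) refer to any $n-3$ coordinates on moduli space. Under a
change of coordinates the numerator and the denominator acquire the same squared
Jacobian, so permutation symmetry is manifest.

We need two properties of $r$. First, set $\zeta_\al=\xi_1-w_\al\xi_2$, which is
regular at $z_\al$. The coefficient of $(\s-z_\al)^{-2}$ in (\ref{kernel}) is
\be\label{row}
g(v_\al,v_\al)\,\frac{g(\zeta_\al(\s'),\zeta_\al(\s'))}{z_\al-\s'},\qquad\hbox{so that}
\qquad
\cK_{\al2,\beta2}=g(v_\al,v_\al)\,g(v_\beta,v_\beta)\,\frac{w_{\al\beta}^2}{z_{\al\beta}},
\ee
where $w_{\al\beta}=w_\al-w_\beta$ and $z_{\al\beta}=z_\al-z_\beta$. The denominator of
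(\ref{r}) can thus be cancelled against the rows and columns $\al2$. Hence $r$ is a
polynomial in $c$ and $g$, and statements about it may be proved for generic $g$. For
$d=1$ the covector $\zeta_\al$ is constant, with first component one, and
$r=g(\zeta_\al,\zeta_\al)$. So (\ref{main}) reproduces (\ref{A3}).

Second, $P_{12}(\s)^2P_{12}(\s')^2\,\cK(\s,\s')$ is a polynomial of degree $2d-1$ in
each variable. Its matrix of coefficients, $\cal B$, is polynomial in $P$. For monic
$P_{12}$, the change of basis from $P_{12}^2/(\s-z_\al)^k$ to monomials has determinant
$\pm\prod_\al P_{12}'(z_\al)^2$. It follows that
\be\label{bez}
r=\pm\,\frac{\Pf\,{\cal B}}{{\rm Res}\,(P_{12},\ g^{AB}P_{1A}P_{1B})},
\ee
where Res denotes the resultant. This shows that $r$ is M\"obius invariant, and it
defines $r$ when some of the $z_\al$ coincide.

\subsection{Supersymmetry and absence of spurious poles}

Let
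\be
Q^A(\s)=\sum_i\frac{q_i^A}{\s-\s_i},\qquad \chi(\s)=P_{1A}(\s)\,Q^A(\s).
\ee
Since $(p_i)_{AB}q_i^B=0$, $\chi$ is a polynomial of degree $d-1$. Its leading
coefficient is a combination of the $Q^A$ with $A\ne1$, and
$\partial\cX/\partial\s_i=\nu_i\chi(\s_i)$. The pairing $(Q^A,Q^B(\s))$ is proportional
to $P^{AB}(\s)$, and $(Q^A(\s),Q^B(\s'))$ is a linear combination of $P^{AB}(\s)$ and
$P^{AB}(\s')$. Using $P_{AB}P^{BC}=0$, we find
\be
(Q^A,\chi(\s))=0,\qquad(\chi(\s),\chi(\s'))=0 .
\ee
By Section \ref{susy}, each term of (\ref{main}) has all sixteen supersymmetries and
the full R symmetry. Its degree in $\la$ is $6+6(n-3)-4(n-3)=2n$.

Next we show that solutions with distinct punctures do not give rise to poles. Sets
of codimension two or more can be ignored, and this includes kinematics with a
vanishing $p_i$. A point of $\cM_n$ together with a solution is then the same as a null
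polynomial $P$, a set of arbitrary punctures, and $n$ little-group frames. Null
polynomials without zeros form a smooth manifold of dimension $4d+5$, because the map
$\delta P\mapsto P\cdot\delta P$ is onto the polynomials of degree $2d$. Those with a
zero consequently have dimension at most $4d+2$, and they can be ignored too.

Suppose first that the $z_\al$ are distinct. Write the residues of $\xi_1$ and
$\xi_2$ locally as $t_{\al1}e_\al$ and $t_{\al2}e_\al$, with $e_\al\ne0$. They can be
varied independently for different $\al$. As in (\ref{row}), a factor $g(e_\al,e_\al)$
can be removed from row and column $\al2$, so $r\prod_\al t_{\al2}^2$ is regular. Where
$t_{\al2}=0$ we have $P_{1A}(z_\al)=0$, and hence $\chi(z_\al)=0$ identically in
$\eta$. This is a linear relation among the $n$ forms that appear in the delta
functions of (\ref{main}). Their product vanishes for each of the two values of $I$,
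which cancels the double pole of $r$.

Now take a component of the hypersurface on which $P_{12}$ has a multiple zero. For a
generic curve in it, $P_{12}$ is not identically zero, and $P_{34}$ is nowhere the only
nonzero component. Indeed, for any fixed curve, the Lorentz transformations that
produce either of these situations have codimension at least two. At each zero of
$P_{12}$, the block of $P_{AB}$ with $A\le2<B$ then has rank one. The component is
preserved by the connected group ${\rm SL}(2)\times{\rm SL}(2)$ that acts on the index
pairs $\{1,2\}$ and $\{3,4\}$. A generic element of this group makes
$g^{AB}P_{1A}P_{1B}$ nonzero at all of the zeros of $P_{12}$. So (\ref{bez}) is
generically finite on the component.

Thus the product of $r$ and the delta functions is holomorphic. Zeros of the Hessian
do no harm, since the sum over a cluster of colliding solutions is a contour integral
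of this product against $d^{n-3}\s/\prod_k\partial_k\cE$. Such an integral is
holomorphic in the kinematics.

\subsection{Factorization and soft limits}

Both limits follow from one property of $r$. Suppose that a family of null curves
$P_t$, analytic in $t$, breaks into two. By this we mean that, up to scale,
$P_t(\s)\to P_R(\s)$ and $P_t(ty)\to P_L(y)$ as $t\to0$, with degrees $d_L+d_R=d$.
Suppose that on both limiting curves the zeros of $P_{12}$ are simple, avoid the node,
and have $v_\al\ne0$. Then
\be\label{bubble}
r[P_t]=r[P_L]\,r[P_R]+O(t).
\ee
To see this, extract $\cK_{\al k,\beta l}$ from (\ref{kernel}) by contour integrals
around $z_\al$ and $z_\beta$, using the variable $y$ for the $d_L$ zeros that are of
order $t$. The numerator of the kernel has a finite limit on these contours. So the
$LL$ entries are $t^{k+l-1}(\cK_L+O(t))$, the $LR$ entries are $O(t^k)$, and the $RR$
entries are $\cK_R+O(t)$. Divide each left row and column by $t^{k-1/2}$. The
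off-diagonal blocks become $O(t^{1/2})$, and they enter the Pfaffian in pairs.
Therefore $\Pf\,\cK=t^{2d_L}(\Pf\,\cK_L\,\Pf\,\cK_R+O(t))$. Each left residue is
$v_\al=t\,(v_\al^L+O(t))$, and (\ref{bubble}) follows.

Let the punctures in a set $L$ collide, $\s_i=ty_i$, and let $R$ be the complementary
set. Define $K=\sum_Lp_i$ and $Q_L=\sum_Lq_i$. Then
\be
\cE=K^2\log t+\cE_L+\cE_R+t\,\cE_1+O(t^2),\qquad
\cX=K_{1A}Q_L^A\log t+\cX_L+\cX_R+O(t),
\ee
where the terms labeled $L$ and $R$ depend only on the $y_i$ and on the remaining
$\s_j$, respectively. The equation $K^2+t\cE_1+\cdots=0$ shows that a solution can
approach this boundary only as $K^2\to0$. At a generic point of that hypersurface no
other channel is null, and the solutions on the boundary are the pairs of solutions of
the two smaller problems. The coefficient
$\cE_1=-2(\sum_Ly_ip_i)\cdot(\sum_Rp_j/\s_j)$ is proportional to the scalar product of
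the tangents to the two curves at the node. It is generically nonzero, because one
curve can be rotated by the little group of $K$. Each pair therefore extends to exactly
one solution, with $t\simeq-K^2/\cE_1$. Using $\log t$ as one of the coordinates, we get
\be
\det\partial^2\cE=-K^2\,\det\partial^2\cE_L\;\det\partial^2\cE_R\;(1+O(t)).
\ee
For the Grassmann factors we use the identity
\be
\delta^2(K_{1A}Q_L^A)\prod_{A=2}^4\delta^2(Q_L^A+Q_R^A)
=\int d^4\eta\prod_{A=2}^4\delta^2(Q_L^A-q^A)\,\delta^2(Q_R^A+q^A),
\ee
where $q$ is the supercharge of a particle of momentum $K$. It is immediate after an
SL$(3)$ transformation of the indices $2,3,4$ that sets $(q^2,q^3,q^4)=(0,\eta_2,-\eta_1)$.
On the support of these delta functions $\cX_L$ and $\cX_R$ are the potentials of the
two smaller amplitudes. Combining this with (\ref{bubble}) gives (\ref{fact}),
including its coefficient, in every channel. The two-particle channels are included.

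For the soft limit put $p_n=tp$, with $t=\tau^2$ and $p$ a generic inert momentum. As
$t\to0$ the first $n-1$ punctures solve their own scattering equations, with curve
$P_R$, and $\s_n$ tends to one of the $n-3$ simple zeros of $p\cdot P_R$. This accounts
for all of the solutions. The Hessian vanishes to first order in $t$. Since
$\partial\cX/\partial\s_n=O(\tau)$, the delta functions supply a compensating factor of
$t$. The curve breaks into $P_R$ and the line $P_L$ that joins $P_R(\s_n)$ to $p$. For
this line $r[P_L]=g(\zeta,\zeta)$, where $\zeta$ annihilates the spinors of $p$. This is
zero because $p$ is inert. By (\ref{bubble}), $r=O(t)$, and so (\ref{main}) satisfies
(\ref{softthm}).

\subsection{Determination of the couplings}

Take the flux (\ref{flux}), and let $g$ be the coupling in its three-particle
amplitude (\ref{A3}). The flux is invariant under ${\rm SO}(1,2)\times{\rm SO}(3)$,
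which fixes only one self-dual three-form up to scale. So $g$ is a multiple of $\Theta$,
for which $\Pi_\pm$ are the planes $012$ and $345$.

For $n=4$, formula (\ref{main}) and the true amplitude have the same residues, so they
differ by a constant times $\delta^8(Q)$. Let us see how (\ref{main}) depends on $c$.
The residue of $\bar P$ at $z_\al$ is $\pi_\al=\zeta_\al(z_\al)\wedge v_\al$, and
\be\label{pipi}
2\pi_\al\cdot\pi_\beta=-w_{\al\beta}\,[v_\al v_\beta],
\ee
where the bracket is the determinant of two-component vectors. When $d=2$, $c$
appears only in $\cK_{11,21}$, and
\be
\frac{\partial r}{\partial c}=-2\pi_1\cdot\pi_2\,\frac{w_{12}^2}{z_{12}^2}
=\frac{w_{12}^3\,[v_1v_2]}{z_{12}^2}.
\ee
So the coefficient of $c$ in $A_4$ is the value of (\ref{main}) at $c=1$, $g=0$. This
has no poles, and we may evaluate it on any curve. Take
$P^{AB}=(1,\s,-\s,-1)\wedge(0,0,1,\s)$. Then $z_\al=w_\al=\pm1$ and
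$[v_1v_2]=-\frac12$, so $\partial r/\partial c=-1$. Moreover
$s_{ij}=-\nu_i\nu_j\s_{ij}^2$, which gives $\partial^2\cE/\partial\s_1^2=-\nu_1^2$, and
$\chi=-Q^1-\s(Q^2+Q^3)$. The coefficient of $c$ is therefore exactly $\delta^8(Q)$, and
there is a unique $c$ for which (\ref{main}) is correct at four points.

If all four momenta lie in $\Pi_+$ or in $\Pi_-$, then $h$ vanishes identically. By
(\ref{row}), $r=-2\gamma(\pi_1,\pi_2)w_{12}^2/z_{12}^2$ in this case. Thus
\be\label{f}
A_4=f\,\delta^8(Q),\qquad\hbox{where}\quad\gamma=fG\ \hbox{ on that plane}.
\ee
The number $f$ is easy to compute from the field equations. Consider fields that depend
only on $x^0,x^1,x^2$ and are invariant under SO$(3)$. The Bianchi identity keeps
$H_{345}$ constant, so (\ref{G}) continues to hold, and (\ref{eom}) becomes the
minimal-surface equation. With the normalization fixed by the kinetic term, the
scalars are described by a three-dimensional Nambu--Goto action of tension
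$\cT=T\sec\varphi$. In the same way the plane $345$ gives $\cT=T\cos\varphi$. The quartic
term of this action is $(\partial Z)^2(\partial\bar Z)^2/(2\cT)$. The $ZZ\bar Z\bar Z$
amplitude is then $s_{12}^2/(2\cT)$, while this component of $\delta^8(Q)$ is
$s_{12}^2$. Hence $f=1/(2\cT)$, which says that $\gamma=G_0/(2T)$ on both planes.

By (\ref{planes}), $\kappa/G$ has opposite values on the two planes. It follows that
\be
c=\frac{\sec\varphi+\cos\varphi}{4T},\qquad
\kappa=\frac{\sin^2\varphi}{4T\cos\varphi}\;G\ \hbox{ along }012,\qquad
(g^{012})^2=\frac{2\sin^2\varphi}{T\cos\varphi},
\ee
the last in a $G$-orthonormal frame. These are the values (\ref{couplings}). In
particular $\det g\ne0$ and $A_4\ne0$, as Sections \ref{soft} and \ref{unique} require.

The proof is completed by induction. Let $n\ge5$, and suppose that (\ref{main}) is
correct for fewer particles. Its difference from the true amplitude has no poles, so
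it is a polynomial of degree $2n$. This polynomial is supersymmetric and satisfies
(\ref{softthm}), and it vanishes by Section \ref{unique}. Both sides of (\ref{main})
are continuous in the flux, so the result extends to null flux and to zero flux.

\subsection{Even ${\mathbf n}$ and the symplectic Grassmannian}

Formula (\ref{main}) refers to a basis of spinors. For $n=2m+2$ it has a covariant
form, which can be compared directly with \cite{Schwarz}. In this case, for generic
kinematics,
$P^{AB}=(\rho_1\wedge\rho_2)^{AB}$ and $P_{AB}=(\tilde\rho_1\wedge\tilde\rho_2)_{AB}$,
where $\rho_a$ and $\tilde\rho_a$ are polynomials of degree $m$ \cite{HSW}. Recall the
definitions
\be
\la^A_{ia}=(W_i)^b_a\,\rho^A_b(\s_i),\quad C_{k,b;i,a}=(W_i)^b_a\,\s_i^k,\quad
V_n=\prod_{i<j}\s_{ij},\quad S_{ij}=\frac{p_i\cdot p_j}{\s_{ij}},
\ee
with $0\le k\le m$. The reduced Pfaffian $\Pf'S$ is obtained by deleting rows and
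columns $i,j$ and multiplying by $(-1)^{i+j}/\s_{ij}$. Now set
\be
\hat h_{ab}=g(\tilde\rho_a,\tilde\rho_b),\qquad
\hat S_{ij}=\frac{\gamma(p_i,p_j)+\nu_i\nu_j\langle\hat h(\s_i),\hat h(\s_j)\rangle}{\s_{ij}} .
\ee
This is the matrix $S$ for the nine-dimensional null vectors $(p_i,\nu_i\hat h(\s_i))$.
{\em Up to a numerical factor that depends only on $n$,}
\be\label{even}
\boxed{\ \delta^6\Big(\sum p_i\Big)A_n=\int d\mu_n^{\rm 6D}\
\delta^{n\times2}(C\cdot\Omega\cdot\eta^I)\;V_n\,(\Pf'S)^2\;\Pf'\hat S\ }
\ee
Here $\Omega$ is the symplectic metric. The rational-map measure $d\mu_n^{\rm 6D}$
equals the CHY measure \cite{CGHMSW,SW}. It imposes momentum conservation and sums over
solutions with weight $(\s_{12}\s_{23}\s_{31})^2/\det\partial^2\cE$, where
$\s_1,\s_2,\s_3$ are held fixed. At zero flux $\hat S=S/(2T)$, and (\ref{even}) is the
formula of \cite{HSW,Schwarz}.

In the derivation we drop numerical factors, and we use homogeneity to make $P_{12}$
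monic. We need Okada's identity \cite{Okada,IOTZ}. For $2m$ two-component vectors
$a_\al$ and $b_\al$, it states that
\be\label{okada}
\Pf\left(\frac{[a_\al a_\beta]\,[b_\al b_\beta]}{z_{\al\beta}}\right)
=\pm\frac{D(a)D(b)}{V_z},\qquad
D(a)=\det\big(a_\al z_\al^k\big)_{0\le k<m},\qquad V_z=\prod_{\al<\beta}z_{\al\beta}.
\ee
We write $D(w)$ for the case $a_\al=(w_\al,1)$. The entries of $S$ are
$\nu_i\nu_j\cS(\s_i,\s_j)$, where $\cS=P(\s)\cdot P(\s')/(\s-\s')$ is a polynomial of degree
$d-1$ in each variable. Taking out a Vandermonde determinant shows that its matrix of
coefficients has Pfaffian $\Pf\,\cS=V_n\Pf'S$. The same holds for $\hat S$ and the
corresponding polynomial $\hat\cS$. Evaluating $\cS$ at the points $z_\al$ instead, and
using (\ref{pipi}) and (\ref{okada}), gives
\be\label{e1}
V_n\,\Pf'S=D(w)D(v).
\ee

Next write $\tilde\rho=U\xi$, where $\det U=P_{12}$. Then $h=O_\s(\hat h)/P_{12}$, where the
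map $O_\s(x)=\det U\;U^{-1}x\,(U^{-1})^T$ preserves $\langle\ ,\ \rangle$. This map is
regular at infinity and has simple poles at the $z_\al$. Its residues depend on $x$ only
through $k_\al^Txk_\al$, where $k_\al^TU(z_\al)=0$. Expanding
$(\langle O_\s x,O_{\s'}x'\rangle-\langle x,x'\rangle)/(\s-\s')$ in partial fractions, we
obtain constants $\Xi_{\al\beta}$ such that
\be
\cK=\frac{2\hat\cS(\s,\s')}{P_{12}(\s)P_{12}(\s')}
+\sum_{\al,\beta}\Xi_{\al\beta}f_\al(\s)f_\beta(\s'),\qquad
f_\al=\frac{k_\al^T\,\hat h(\s)\,k_\al}{P_{12}(\s)\,(\s-z_\al)} .
\ee
The first term has only simple poles, and the only double pole of $f_\al$ is at $z_\al$.
A unipotent change of basis therefore makes $\cK$ block diagonal. One block is the first
term, and the other is the matrix $\cK_{\al2,\beta2}$ of (\ref{row}). By (\ref{okada}),
\be\label{e2}
r=V_n\,\Pf'\hat S\;D(w)^2/V_z^2 .
\ee

Finally, for each value of $I$, two more Vandermonde determinants convert the values of
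$\chi$ at the punctures into its values
$\chi(z_\al)=P_{12}'(z_\al)\,v_{\al A}Q^A(z_\al)$. This gives
\be\label{e3}
\frac{V_n\,Q^2Q^3Q^4}{\s_{12}\s_{23}\s_{31}}\prod_{i>3}\frac{\partial\cX}{\partial\s_i}
=V_z\,Q^3Q^4\prod_\al v_{\al A}Q^A(z_\al)
=V_z\,D(v)\;\delta^n(C\cdot\Omega\cdot\eta).
\ee
For the last step, the $n$ forms in the middle are expanded in the rows of
$C\cdot\Omega\cdot\eta$. The coefficients are those of the polynomials obtained by applying
the $2\times2$ matrix $(\rho^A_b)_{A=3,4}$ to the two unit vectors and to
$v_\al/(z_\al-\s)$. In an expansion about $\s=\infty$ this multiplication is block
triangular, and its diagonal blocks have determinant one because $P^{34}=P_{12}$ is monic.
What remains is $D(v)$. Multiplying the two copies of (\ref{e3}) by (\ref{e2}), and using
(\ref{e1}), gives (\ref{even}).

As an example, $A_4=\delta^8(Q)\,\hat\cS/\cS$. The ratio is independent of $\s$ and $\s'$.
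Choosing $\tilde\rho_1=(1,\s,0,0)$ and $\tilde\rho_2=(0,0,1,\s)$, and evaluating it at
$\s=0$, $\s'=\infty$, gives $c-\tr_\Pi\kappa-(g^{14}-g^{23})^2$. Here $\tr_\Pi$ is the trace,
taken with $G$, over the three-plane $\Pi$ spanned by the momenta. In terms of the flux,
\be\label{A4}
A_4=\frac{\delta^8(Q)}{2T}\left(\tr_\Pi G_0-\sec\varphi-\cos\varphi
+\frac{4\,(\Theta^{\mu\nu\rho}p_{1\mu}p_{2\nu}p_{3\rho})^2}{s_{12}\,s_{13}\,s_{23}}\right).
\ee
This can be checked on a plane that was not used to fix the couplings. For $\Pi=034$ the
bracket equals $\sec\varphi$. Fields that depend only on $x^0,x^3,x^4$ describe a D2-brane
with $F_{34}=\tan\varphi$, which is dual to a membrane of tension $T$ moving with speed
$\sin\varphi$. Time dilation gives it $\cT=T\cos\varphi$, in agreement with (\ref{A4}).

To conclude, the tree-level S matrix of the flat M5-brane is given by (\ref{main}) in all
of its constant-flux vacua. Apart from the values of the couplings, the proof used only
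properties (i)--(iii). Any theory that has these properties, and has $\det g\ne0$, must
therefore have the amplitudes (\ref{main}) for some $c$ and $g$. This answers the question
raised in \cite{Schwarz} about the power of the symmetries. For odd $n$, independence of
the spinor basis is a consequence of the proof, and a manifestly covariant expression would
be desirable. We also note that $c$ and $g$ stay finite in a $G$-orthonormal frame as
$\varphi\to\pi/2$ with $T\cos\varphi$ fixed. Every tree amplitude thus has a finite limit at
critical field, given by (\ref{main}) with $c^2=4\det g$. It is natural to expect that these
limits are the amplitudes of the Nambu--Poisson theory of \cite{HIMS}, but we have not
proved this.

\end{document}
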